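\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}

\title{Stability for Degenerate Complex Monge-Amp\`ere Equations
by a Single Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the stability theorem of Dinew and Zhang,
with its optimal exponent, for semi-positive big forms and for
possibly singular measures dominated by capacity. One auxiliary
equation produces a barrier, and the comparison principle then gives
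the estimate without any iteration. A variant of the barrier removes
the $\epsilon$ from the exponent.
\end{abstract}

\section{Introduction and the Main Theorem}

This note gives a direct proof of the theorem of Dinew and Zhang
\cite{DZ}, which sharpens and extends Ko\l odziej's stability estimate
\cite{K03} for the complex Monge-Amp\`ere equation. Solutions are only
assumed to be bounded, and all products of currents are taken in the
sense of Bedford and Taylor.

Let $X$ be a compact connected K\"ahler manifold of dimension $n$. Let
$\om$ be a smooth closed semi-positive $(1,1)$-form with
$\int_X\om^n>0$. This includes the forms in \cite{DZ}, which are
pullbacks of K\"ahler forms by maps preserving the dimension. We
rescale so that $\int_X\om^n=1$, which affects only the constants. Put
$\om_u=\om+dd^cu$, and for a Borel set $K$ let
$$\Capa(K)=\sup\Bigl\{\int_K\om_w^n:\ w\in PSH_\om(X),\
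-1\le w\le0\Bigr\}\le1 .$$
We write $\osc u=\sup_Xu-\inf_Xu$, and $\|\mu-\nu\|$ for the total mass
of $|\mu-\nu|$.

\begin{defi}
Let $A,\chi>0$. A positive Borel measure $m$ on $X$ is
\emph{$(A,\chi)$-dominated} if $m(K)\le A\Capa(K)^{1+\chi}$ for all
compact sets $K$. By inner regularity this then holds for all Borel
sets.
\end{defi}

As in \cite{DZ}, the starting point is the existence theorem with its
uniform bound. It is due to Ko\l odziej \cite{K98} for K\"ahler forms
and to Eyssidieux, Guedj and Zeriahi \cite{EGZ} in our setting. See also
\cite[Theorem 3.1]{BGZ}, whose proof bounds an arbitrary solution.

\begin{theo}\label{exist}
If $m$ is an $(A,\chi)$-dominated probability measure, then $\om_u^n=m$
has a bounded $\om$-psh solution. Every such solution satisfies
$\osc u\le M$, where $M$ depends only on $X,\om,A,\chi$.
\end{theo}

We state the main theorem in terms of measures, since densities play no
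part in its proof.

\begin{theo}\label{main}
Let $\phi,\psi$ be bounded $\om$-psh functions, normalized by
\begin{equation}\label{norm}
\sup_X(\phi-\psi)=\sup_X(\psi-\phi).
\end{equation}
Suppose that $\mu=\om_\phi^n$ and $\nu=\om_\psi^n$ are
$(A,\chi)$-dominated. Then for every $\epsilon>0$ there is
$C=C(X,\om,A,\chi,\epsilon)$ such that
$$\|\phi-\psi\|_\infty\le C\,\|\mu-\nu\|^{\frac1{n+n/\chi+\epsilon}}.$$
\end{theo}

The formulation in \cite{DZ} is as follows. Fix $p>1$ and a finite
measure $\Omega$ which is \emph{well dominated by capacity for $L^p$
functions}, with exponent $\chi$. All we need from that condition is
that for each $0\le f\in L^p(\Omega)$ the measure $f\Omega$ is
$(A,\chi)$-dominated for some $A$. For a positive increasing function
$Q$ such that the integral below converges, put
\begin{equation}\label{kappa}
\kappa(r)=C_nA^{1/n}\Bigl(\int_{r^{-1/n}}^\infty\frac{dy}{y\,Q(y)^{1/n}}
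+Q(r^{-1/n})^{-1/n}\Bigr),\qquad \gamma=C_0\,\kappa^{-1},
\end{equation}
with positive constants $C_n,C_0$. The polynomial growth that matches
$\chi$ is $Q(y)=O(y^{n\chi})$ as $y\to\infty$.

\begin{coro}\label{dz}
Let $0\le f,g\in L^p(\Omega)$. Let $\phi,\psi$ be bounded $\om$-psh
solutions of $\om_\phi^n=f\Omega$ and $\om_\psi^n=g\Omega$, normalized by
\eqref{norm}, and let $\epsilon>0$.

{\rm(a)} Let $Q(y)=O(y^{n\chi})$. If $0<t<t_0$ and
$\|f-g\|_{L^1(\Omega)}\le\gamma(t)t^{n+\epsilon}$, then
$\|\phi-\psi\|_\infty\le Ct$. Here $t_0>0$ depends only on $\gamma$.

{\rm(b)} If $\chi$ can be taken arbitrarily large, then
$\|\phi-\psi\|_\infty\le C\|f-g\|_{L^1(\Omega)}^{1/(n+\epsilon)}$.

\noindent The constants $C$ depend on $f,g$ only through an upper bound
for their $L^p$ norms.
\end{coro}

Parts (a) and (b) are Theorem 1.3 and Corollary 1.4 of \cite{DZ}. The
standing assumption there is that $\chi$ can be taken arbitrarily
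large, and then (a) allows every $Q$ of polynomial growth. For fixed
$\chi$, Theorem \ref{main} has the exponent of \cite[Remark 4.1]{DZ}.

\begin{rema}[Earlier proofs]
Ko\l odziej \cite{K03} obtained the exponent $1/(n+3+\epsilon)$. He
discards the set where $f/g$ is too small, bounds the measure of a
sublevel set of $\psi-\phi$, passes to its capacity, and from there to
the supremum. Dinew and Zhang repeat this argument, with a new
auxiliary equation each time, and show that the resulting sequence of
exponents approaches $1/n$. Guo, Phong and Tong \cite{GPT} give a PDE
proof with a smaller exponent and refer to \cite{DZ} for the sharp one.
Guo, Song and Sturm \cite{GSS} announce that their heat kernel method
also gives sharp stability estimates, but that paper does not contain
the argument.

The closest work, and the simplest proof of the sharp exponent that we
know, is by Lu, Phung and T\^o \cite{LPT}. It treats $L^p$ densities
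with respect to a smooth volume form, in any big class. They solve an
intermediate equation $\om_w^n=e^{a(w-\psi)}f\,dV$. They compare $w$
with $\psi$ through a second equation, following Guedj, Lu and Zeriahi
\cite{GLZ}. Then they compare $w$ with $\phi$ by Ko\l odziej's method,
which needs a third.
\end{rema}

\begin{rema}[The present proof]
We solve just one equation,
\begin{equation}\label{aux}
\om_\rho^n=\tfrac32\one_{\{\psi<\phi\}}\,\mu+t^{-n}(\nu-\mu)^++b\,dV ,
\end{equation}
and show that a convex combination of $\phi$ and $\rho$ lies below
$\psi$. The first term is the mass concentration of \cite{K03}. The
second is the perturbation of \cite{K96}, as used in \cite{GLZ,LPT},
and we bound it by an interpolation like that of
\cite[Remark 2.2]{GLZ}. Our contribution is to put the two terms in the
same equation. The first then restores all the mass that is lost in
making room for the second. This removes the intermediate equation of
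\cite{LPT}, and also the exceptional set, the estimates of sublevel
sets and the recursion of \cite{DZ}.
\end{rema}

Section 2 recalls three standard facts, and Section 3 contains the whole
proof. Section 4 is a supplement, in which $\epsilon$ is removed.

\section{Tools from Pluripotential Theory}

In this section $u$ and $v$ are bounded $\om$-psh functions.

\subsection{Comparison Principle}

We have (see for instance \cite[Section 2]{BEGZ})
\begin{equation}\label{comp}
\int_{\{u<v\}}\om_v^n\le\int_{\{u<v\}}\om_u^n .
\end{equation}

\subsection{Mixed Monge-Amp\`ere Measures}

Let $\eta$ be a positive measure and $c>0$ a constant, with
$\om_u^n\ge\eta$ and $\om_v^n\ge c\,\eta$. As $u$ is bounded, $\eta$
vanishes on pluripolar sets. Dinew's inequality
\cite[Theorem 1.3]{D}, applied to local potentials, therefore gives
$\om_u^{n-k}\wedge\om_v^k\ge c^{k/n}\eta$ for $0\le k\le n$. By the
binomial formula,
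\begin{equation}\label{mixed}
(\alpha\,\om_u+\beta\,\om_v)^n\ge(\alpha+c^{1/n}\beta)^n\,\eta
\qquad(\alpha,\beta\ge0).
\end{equation}
This is the weak form of Minkowski's determinant inequality. All the
proofs in \cite{K03,DZ,GPT,LPT} use a version of it.

\subsection{Volume and Capacity}

Fix a smooth positive volume form $dV$ of total mass one, and write
$\vol(K)=\int_KdV$. There are constants $c_1,c_2>0$ such that
\begin{equation}\label{volcap}
\vol(K)\le c_1\exp\bigl(-c_2\Capa(K)^{-1/n}\bigr)
\end{equation}
for all Borel sets $K$ (see \cite[Section 4]{BEGZ}, and also
\cite{K98,BGZ}). In particular, for every $\chi>0$ the measure $dV$ is
$(A_0,\chi)$-dominated for some $A_0$.

Recall also that if $\vol(\{u<v\})=0$, then $u\ge v$ everywhere, since a
psh function is the limit of its means over shrinking balls.

\section{Stability by a Single Barrier}

\begin{proof}[Proof of Theorem \ref{main}]
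By \eqref{comp},
$\mu(\{\psi<\phi\})\le\nu(\{\psi<\phi\})\le1-\nu(\{\phi<\psi\})$. The
statement is symmetric in $\phi$ and $\psi$, so we may assume that
\begin{equation}\label{half}
\mu(E)\le\tfrac12,\qquad\text{where } E=\{\psi<\phi\}.
\end{equation}
Put $N=n+n/\chi+\epsilon$, and define $\lambda>1$ by
$(\frac32)^{1/n}(\lambda-1)=\lambda$. Fix $t_1>0$ with $\lambda t_1\le1$
and $t_1^{N-n}<\frac14$. We show that
\begin{equation}\label{goal}
0<t\le t_1,\quad\|\mu-\nu\|\le t^N\qquad\Longrightarrow\qquad
\phi-\psi\le Ct .
\end{equation}

\emph{The auxiliary equation.} Let $\sigma=(\nu-\mu)^+$, so that
$\sigma\le\nu\le\mu+\sigma$ and $\sigma(X)\le t^N$. Define $\chi'$ by
$1+\chi'=(1+\chi)(1-n/N)$. Then $0<\chi'<\chi$, because $N>n+n/\chi$.
Also $A\ge\nu(X)=1$. So for every Borel set $K$,
$$\sigma(K)\le\sigma(X)^{n/N}\,\nu(K)^{1-n/N}
\le t^nA\Capa(K)^{1+\chi'}.$$
The measure $\frac32\one_E\mu+t^{-n}\sigma$ has mass at most
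$\frac34+t^{N-n}<1$. Choose $b\in(0,1]$ so that the right hand side of
\eqref{aux} has mass one. It is then $(\frac52A+A_0,\chi')$-dominated,
and so are $\mu$ and $\nu$. By Theorem \ref{exist}, equation \eqref{aux}
has a bounded solution $\rho$, and $\rho,\phi,\psi$ have oscillation at
most $M=M(X,\om,A,\chi,\epsilon)$. Normalize
$\sup_X\rho=\inf_X\phi$, so that $0\le\phi-\rho\le2M$.

\emph{The barrier.} Let $v=(1-\lambda t)\phi+\lambda t\rho$, and split
$$\om_v=T+t\,\om_\rho,\qquad
T=(1-\lambda t)\,\om_\phi+(\lambda-1)t\,\om_\rho .$$
By \eqref{mixed} with $\eta=\one_E\mu$ and $c=\frac32$, and by the choice
of $\lambda$,
\begin{equation}\label{T}
T^n\ge\bigl(1-\lambda t+(\tfrac32)^{1/n}(\lambda-1)t\bigr)^n\one_E\mu
=\one_E\mu .
\end{equation}
The mixed products of $T$ and $\om_\rho$ are positive, hence
$$\om_v^n\ \ge\ T^n+t^n\om_\rho^n\ \ge\ \one_E\mu+\sigma+bt^n\,dV
\ \ge\ \one_E\nu+bt^n\,dV .$$

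\emph{Comparison.} Since $v\le\phi$, the set $U=\{\psi<v\}$ is contained
in $E$. By the last inequality and \eqref{comp},
$$\nu(U)+bt^n\vol(U)\le\int_U\om_v^n\le\nu(U).$$
Thus $\vol(U)=0$, and so $\psi\ge v$ everywhere. This gives
$\phi-\psi\le\lambda t(\phi-\rho)\le2\lambda Mt$, which is \eqref{goal}.

Finally, \eqref{norm} gives
$\|\phi-\psi\|_\infty=\sup_X(\phi-\psi)=\frac12\osc(\phi-\psi)\le M$. If
$\|\mu-\nu\|\ge t_1^N$, this bound already proves the theorem. Otherwise
let $t$ decrease to $\|\mu-\nu\|^{1/N}$ in \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dz}]
Consider the functionals $h\mapsto\Capa(K)^{-1-\chi}\int_Kh\,\Omega$ on
$L^p(\Omega)$, for $K$ compact of positive capacity. They are pointwise
bounded by assumption, hence uniformly bounded by the Banach--Steinhaus
theorem. So $f\Omega$ and $g\Omega$ are $(A,\chi)$-dominated with $A$
controlled by the $L^p$ norms of $f$ and $g$. Theorem \ref{main} applies,
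with $\|\mu-\nu\|=\|f-g\|_{L^1(\Omega)}$.

For (a), the last term of $\kappa$ in \eqref{kappa} shows that
$\kappa(r)\ge c\,r^{\chi/n}$ for small $r$. Hence
$\gamma(t)t^{n+\epsilon}\le C't^{n+n/\chi+\epsilon}$ for small $t$, and
the theorem gives $\|\phi-\psi\|_\infty\le Ct$. For (b), use the theorem
with $\chi=2n/\epsilon$ and with $\epsilon/2$ in place of $\epsilon$.
\end{proof}

\section{The Endpoint Exponent}

Nothing above depends on this section. In the splitting
$\om_v=T+t\om_\rho$ we now replace the second summand by $t\om_w$, where
$w$ is a test function for the capacity. At the price of the usual
iteration from \cite{K98,BGZ}, this allows $\epsilon=0$ and any growth of
$Q$.

Let $Q:(0,\infty)\to(0,\infty)$ be continuous and increasing, with
$\kappa$ finite. Put $F(x)=Ax/Q(x^{-1/n})$ and $F(0)=0$. Theorem
\ref{exist} remains true for probability measures with
$m(K)\le F(\Capa(K))$ for all $K$, with $M=M(X,\om,A,Q)$. This is
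\cite[Theorem 3.1]{BGZ} for the function
$\varepsilon(s)=(A/Q(e^s))^{1/n}$.

\begin{theo}\label{end}
Let $\phi,\psi$ be bounded $\om$-psh functions satisfying \eqref{norm}.
Suppose that $\mu=\om_\phi^n$ and $\nu=\om_\psi^n$ give mass at most
$F(\Capa(K))$ to every Borel set $K$. There is $C=C(X,\om,A,Q)$ such that
for all $r,t>0$,
$$\|\mu-\nu\|\le rt^n\qquad\Longrightarrow\qquad
\|\phi-\psi\|_\infty\le C\,(t+\kappa(r)).$$
\end{theo}

\begin{proof}
We may take $C_n=e$ in \eqref{kappa}. As before we may assume
\eqref{half}, and also $\inf_X\phi=0$. Solve
$$\om_\rho^n=\tfrac32\one_E\mu+\bigl(1-\tfrac32\mu(E)\bigr)\mu,
\qquad\sup_X\rho=0 .$$
This measure is at most $\frac52\mu$, so $\rho,\phi,\psi$ have
oscillation at most a uniform constant $M$. Put $B=2\lambda M+1$ and
$E_s=\{\psi+s<\phi\}$.

Let $s\ge0$, $0<\tau\le1/\lambda$, and let $w$ be $\om$-psh with
$-1\le w\le0$. The function
$v=(1-\lambda\tau)\phi+(\lambda-1)\tau\rho+\tau w$ satisfies
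$\phi-B\tau\le v\le\phi$. So $U=\{\psi+s<v\}$ satisfies
$E_{s+B\tau}\subset U\subset E_s\subset E$. As in \eqref{T}, we have
$\om_v^n\ge\one_E\mu+\tau^n\om_w^n$, and \eqref{comp} gives
$\tau^n\int_U\om_w^n\le\nu(U)-\mu(U)$. Therefore
\begin{equation}\label{cap}
\tau^n\Capa(E_{s+B\tau})\le
\min\bigl\{\|\mu-\nu\|,\ F(\Capa(E_s))\bigr\}.
\end{equation}
This also holds for $\tau>1/\lambda$, because $\phi-\psi\le M$ and
$E_{s+B\tau}$ is then empty.

Put $r_j=e^{-nj}r$ and $\tau_j=eA^{1/n}Q(e^jr^{-1/n})^{-1/n}$, so that
$F(r_j)=\tau_j^nr_{j+1}$. Let $s_0=Bt$ and $s_{j+1}=s_j+B\tau_j$. The first
bound in \eqref{cap} gives $\Capa(E_{s_0})\le r_0$. The second gives
$\Capa(E_{s_j})\le r_j$ for all $j$, by induction. Since $Q$ increases,
$\sum_{j\ge0}\tau_j\le\kappa(r)$. So $E_{B(t+\kappa(r))}$ has capacity
zero. It then has volume zero, and is empty.
\end{proof}

Taking $r=\kappa^{-1}(t)$, we see that $\|\mu-\nu\|\le\gamma(t)t^n$
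already implies $\|\phi-\psi\|_\infty\le Ct$. Taking $Q(y)=y^{n\chi}$ and
$t=r^{\chi/n}$, we get Theorem \ref{main} with $\epsilon=0$.

Now let $\mu=f\,dV$ and $\nu=g\,dV$ with $f,g$ bounded in $L^p(dV)$, and
let $0<\delta=\|f-g\|_{L^1}\le\frac12$. By \eqref{volcap} and H\"older's
inequality we can take $Q(y)=e^{cy}$ for some $c>0$. Choose
$r^{-1/n}=L\log(1/\delta)$ with $L$ a large constant, and
$t=(\delta/r)^{1/n}$. Then $\kappa(r)\le C\delta^{1/n}$, so
\begin{equation}\label{log}
\|\phi-\psi\|_\infty\le C\,\delta^{1/n}\log(1/\delta).
\end{equation}
Dinew and Zhang showed that the power $1/n$ cannot be raised. The
logarithm is needed as well.

\begin{exam}
Normalize $d^c$ so that $(dd^c\log|z|)^n$ is the unit mass at the origin
of $\mathbb C^n$, and let $\om=\frac12dd^c\log(1+|z|^2)$ on $\mathbb P^n$.
For a radial probability measure $m$ on $\mathbb C^n$ with bounded density
and compact support, put
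$$h_m(x)=\int_{-\infty}^xm(\{|z|\le e^y\})^{1/n}\,dy .$$
Then $h_m(\log|z|)-\frac12\log(1+|z|^2)$ extends to a bounded $\om$-psh
function with Monge-Amp\`ere measure $m$. Let $\mu$ and $\beta_a$ be the
uniform probability measures on $\{1<|z|<2\}$ and $\{|z|<a\}$, where
$0<a<1$. Let $\nu=(1-a^{2n})\mu+a^{2n}\beta_a$. The densities are bounded
independently of $a$, and $\delta=2a^{2n}$. On $[\log a,0]$ we have
$h_\nu'-h_\mu'=a^2$. So the difference of the two potentials has
oscillation at least $a^2\log(1/a)$, which matches \eqref{log} as
$a\to0$.
\end{exam}

\section{Remarks}

\begin{enumerate}
\item Neither continuity nor uniqueness of solutions was used.
Uniqueness up to a constant is the case $\mu=\nu$ of Theorem \ref{main}.

\item The theorems bound $\osc(\phi-\psi)$. They therefore hold, with
twice the constant, under the normalization $\sup_X\phi=\sup_X\psi$.

\item The first bound in \eqref{cap} is a compact analogue of an
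inequality of Xing \cite{X} for domains in $\mathbb C^n$. In a domain one
can add $\tau w$ to a psh function at no cost. On $X$ one has to take a
convex combination, which multiplies $\mu$ by $(1-\tau)^n$. Inequality
\eqref{T} says that on a set carrying at most half of the mass this loss
can be undone by moving the potential a distance $O(\tau)$.
\end{enumerate}

\end{document}
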